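\documentclass[11pt]{article}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage[margin=1in]{geometry}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\me}{\mathrm{e}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Perfect Sampling for Area-Interaction Processes and\\ Penetrable Spheres Mixtures at Almost Every Intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that fast perfect sampling of penetrable spheres mixture models and area-interaction processes does not require a low intensity. In every dimension there is an open set of intensities, of full Lebesgue measure, on which coupling from the past produces an exact sample in $O(\log(1/r))$ expected parallel rounds, where $2r$ is the interaction range. On this set the influence of boundary conditions decays exponentially and the pressure is real analytic. The exceptional set cannot be removed, since it contains a line of phase transitions.
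\end{abstract}

{\small\noindent\textbf{\textit{Keywords---}} Perfect sampling, Coupling from the past, Area-interaction process, Widom--Rowlinson model, Spatial mixing, Disagreement percolation}

\section{Introduction}
The penetrable spheres mixture (PSM) model of \citet{WR70} consists of two Poisson point processes, of intensities $\lambda$ and $\beta$, conditioned to stay at distance at least $2r$ from each other. Its first component is the area-interaction process of \citet{BV95}, a standard model for clustered point patterns.

These were among the first point processes to be sampled exactly \citep{K98,HLM99,KM00}. The algorithms are correct at all intensities, but the available proofs of efficiency need a smallness condition; see, for example, \citet{FFG02}. In particular, \citet{MK19} use partial rejection sampling to obtain $O(\log(1/r))$ parallel time on the unit cube when the expected number of points per interaction volume is below a small constant. For repulsive processes with one type of point, efficient sampling is now known up to an explicit spectral threshold \citep{MP22,AGPP23,GJMPPS26}. At the other extreme, contour methods give algorithms for lattice models at very high activity \citep{HPR20}. None of these methods reaches the intermediate intensities of the PSM model.

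Some restriction is needed, because the model has several Gibbs measures when $\lambda=\beta$ is large \citep{R71}. The question is how large the set of bad intensities is. For the Ising model, the theorem of \citet{LY52} confines all singularities to zero field, but no such theorem is available here. \citet{DH21} prove uniqueness for $\lambda\ne\beta$ when $\beta$ is large, and state the general case as a conjecture. Convexity of the pressure gives uniqueness at almost every intensity, as in \citet{LML72}. Uniqueness alone, however, does not exclude a whole region of critical behaviour with slow decay of correlations.

We prove that there is no such region. In every dimension $d\ge2$, we find an open set $\cG$ of (rescaled) intensities, whose complement has Lebesgue measure zero, with the following properties.
\begin{itemize}
\item On $\cG$, the influence of boundary conditions decays exponentially, both in the bulk and near the faces, edges and corners of a cube (Theorem~\ref{thm:mix}).
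\item On $\cG$, the sampler of \citet{HLM99} needs $O(\log(1/r))$ parallel rounds and $O(r^{-d}\log(1/r))$ operations on average (Theorem~\ref{thm:time}). This holds for the PSM model and the area-interaction process, on the cube and on the torus.
\item On $\cG$, the pressure is real analytic (Corollary~\ref{cor:an}).
\end{itemize}
We know of no earlier result that gives any of these three conclusions at almost every intensity.

The proof studies the clusters on which two independent samples disagree, following \citet{vdB93} and \citet{vdBS94}. Tilt the intensities of the two samples by $\pm\eps$. If mixing is not exponential, the sharpness argument of \citet{DRT19} shows that a fraction of order $\eps$ of the points lie in clusters of size at least $1/\eps$. This is not yet a contradiction, since the mean densities also differ by order $\eps$. The new step, Lemma~\ref{lem:key}, shows that the fraction is $o(\eps)$ for typical intensities. It combines a decision tree inequality in infinite volume with an exact recursion for covariances.

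Sections~\ref{sec:not} and~\ref{sec:spp} fix notation and define the models, and Section~\ref{sec:alg} recalls the algorithm. Section~\ref{sec:dis} develops the cluster estimates, which yield spatial mixing in Section~\ref{sec:mix}. Section~\ref{sec:time} bounds the running time, and Section~\ref{sec:con} lists what remains open.

\section{Notation}\label{sec:not}
A \emph{cell} is a cube $c=(c_1,\dots,c_d)+[0,1)^d$ with integer $c_i$. We identify a set of cells with its union. The set $\Lambda_n(c)$ consists of the cells whose coordinates differ from those of $c$ by at most $n$, and cells in $\Lambda_1(c)$ are called \emph{adjacent} to $c$. For a set of cells $\Lambda$, let $\Lambda^\circ=\{c:\Lambda_1(c)\subseteq\Lambda\}$. The \emph{shadow} $\Sh(X)$ of $X\subseteq\reals^d$ is the set of locations at distance less than $1$ from $X$. We write $|X|$ for cardinality, $\nu(f)$ for the integral of $f$, and $\mathbb I$ for an indicator. The positive constants $C$ and $a$ may change from line to line. They depend on $d$ and, locally uniformly, on the intensities.

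\section{Spatial Point Processes}\label{sec:spp}
We rescale space by $1/(2r)$, so that the interaction range is $1$ and the unit cube becomes $[0,L]^d$ with $L=1/(2r)$. The rescaled intensities $\lambda,\beta>0$ stay fixed as $r\to0$. This is the regime of \citet{MK19}.

\medskip\noindent{\bf PSM model.}
A \emph{domain} is a pair $D=(A,B)$ of Borel subsets of $\reals^d$. A configuration is a pair $\omega=(X,Y)$ of locally finite sets, the points of type 1 and of type 2. Two points \emph{conflict} if they have different types and are at distance less than $1$. For bounded $D$ and $h\in\reals$, let $\mu_{D,h}$ be the law of independent Poisson processes, of intensity $\lambda\me^{h}$ on $A$ and $\beta\me^{-h}$ on $B$, conditioned to have no conflict. The parameter $h$ is a tool for the proof, and the target law has $h=0$.

The PSM model on the cube has $A=B=[0,L]^d$, and the model on the torus is defined in the same way. The \emph{pressure} is $p(\lambda,\beta)=\lambda+\beta+\lim_{L\to\infty}L^{-d}\log\pp(\text{no conflict})$. This limit exists and is the same in both cases.

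\medskip\noindent{\bf Area-interaction process.}
Take $A=[0,L]^d$ and $B=[-1,L+1]^d$. Then $X$ has density proportional to $\exp(-\beta\,\mathsf{Vol}(\Sh(X)))$ with respect to the Poisson process of intensity $\lambda$ on $A$. This is the area-interaction process.

\medskip\noindent{\bf Monotonicity.}
Write $(X,Y)\preceq(X',Y')$ if $X\subseteq X'$ and $Y\supseteq Y'$, and order domains in the same way. The \emph{charge} $M(\Lambda)=|X\cap\Lambda|-|Y\cap\Lambda|$ is increasing in this order. For a finite set of cells $\Lambda$, put
\[
D^+_\Lambda=(A\cap\Lambda,\,B\cap\Lambda^\circ),\qquad D^-_\Lambda=(A\cap\Lambda^\circ,\,B\cap\Lambda),\qquad \mu^\pm_{\Lambda,h}=\mu_{D^\pm_\Lambda,h}.
\]
We use three standard facts. The first goes back to \citet{LM72}; see also the end of Section~\ref{sec:alg}.
\begin{itemize}
\item[(P1)] Under $\mu_{D,h}$, increasing functions are non-negatively correlated. The measure is stochastically increasing in $D$ and in $h$, and the points of each type are dominated by their Poisson process.
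\item[(P2)] Given the configuration $(X_o,Y_o)$ outside $\Lambda$, the law inside is $\mu_{D',h}$, where $D'=(A\cap\Lambda\setminus\Sh(Y_o),\,B\cap\Lambda\setminus\Sh(X_o))$. This domain satisfies $D^-_\Lambda\preceq D'\preceq D^+_\Lambda$.
\item[(P3)] If $\nu$ is stochastically smaller than $\nu'$, their total variation distance on $\Lambda$ is at most $\nu'(M(\Lambda))-\nu(M(\Lambda))$. Indeed, this is the mean number of differing points in a monotone coupling.
\end{itemize}
Now let $D$ be unbounded. By these facts, $\mu^\pm_{\Lambda,h}$ converges monotonically as $\Lambda\uparrow\reals^d$, in total variation on bounded sets, to a measure $\mu^\pm_h$ satisfying (P1) and (P2). Call a function \emph{local} if it depends on finitely many cells and is bounded by a polynomial in their number of points. By Poisson domination, means of local functions converge as well. We measure the influence of the boundary by
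\[
\theta_n(c;h)=\mu^+_{\Lambda_n(c),h}(M(c))-\mu^-_{\Lambda_n(c),h}(M(c)),
\]
which decreases to $\mu^+_h(M(c))-\mu^-_h(M(c))$ as $n\to\infty$.

\section{Coupling from the Past}\label{sec:alg}
Let $P_t$ and $Q_t$, $t\in\mathbb Z$, be independent Poisson processes of intensities $\lambda$ and $\beta$. A \emph{sweep} in the domain $D$ is the update
\begin{equation}\label{eq:sweep}
Y_t=(Q_t\cap B)\setminus\Sh(X_{t-1}),\qquad X_t=(P_t\cap A)\setminus\Sh(Y_t).
\end{equation}
It preserves $\mu_{D,0}$ and the order $\preceq$. Every chain therefore stays between the \emph{upper chain}, started from $X=\reals^d$, and the \emph{lower chain}, started from $X=\varnothing$. Algorithm~\ref{alg} is due to \citet{HLM99}, and its output has law $\mu_{D,0}$ by the argument of \citet{PW96}.

\medskip
\begin{algorithm}[H]
\caption{Coupling from the past for a bounded domain}\label{alg}
\For{$T=1,2,4,\dots$}{
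Simulate $P_t\cap A$ and $Q_t\cap B$ for those $-T<t\le0$ not yet simulated\\
Run the upper and the lower chain from time $-T$ to time $0$\\
If they agree at time $0$, output their common state and stop}
\end{algorithm}
\medskip

The algorithm terminates, since the chains merge after any sweep with $P_t\cap A=\varnothing$. Its output is increasing in the sets $P_t\cap A$ and decreasing in the sets $Q_t\cap B$. Together with Harris' inequality for Poisson processes, this proves (P1).

\section{Disagreement Clusters}\label{sec:dis}
Fix a domain $D$, and let $h\in\reals$ and $\eps\in[0,1]$. Put $t_k=\tanh(\eps k)$ and $K=\lfloor1/\eps\rfloor$, with $K=\infty$ if $\eps=0$.

Given two conflict-free configurations $\omega=(X,Y)$ and $\omega'=(X',Y')$, join every pair of conflicting points in their union. The connected components are called \emph{clusters}, and $\cC_x$ denotes the cluster of $x$. Each cluster lies either in $\Xi:=X\cup Y'$, and is then \emph{positive}, or in $X'\cup Y$, and is then \emph{negative}. The difference
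\[
N(\Lambda)=M(\Lambda)(\omega)-M(\Lambda)(\omega')
\]
is the sum of the signs of the points in $\Lambda$. Let $F^\pm_k(c)$ be the number of points in $c$ that belong to a cluster of sign $\pm$ with at least $k$ points. It depends only on $\Lambda_{k-1}(c)$. Put $G^\pm_k=F^\pm_k-F^\pm_{k+1}$.

A function of the pair is called increasing if it increases in $\omega$ and decreases in $\omega'$. Thus $N(\Lambda)$, $N(\Lambda)-|\Xi\cap\Lambda|$, $F^+_k$ and $-F^-_k$ are increasing. By (P1), increasing functions are non-negatively correlated under every product measure considered below, and their means increase with $\eps$.

\subsection{Exchanging clusters}
The first lemma is the exchange argument of \citet{vdBS94}, with a tilt. For a related formula for covariances, see \citet{AHP20}.

\begin{lemma}\label{lem:sign}
Let $(\omega,\omega')\sim\mu^+_{\Lambda,h+\eps}\otimes\mu^-_{\Lambda,h-\eps}$. Given $(X\cup X',Y\cup Y')$, the signs of the clusters are independent. A cluster meeting $\Lambda\setminus\Lambda^\circ$ is positive, and any other cluster with $k$ points has mean sign $t_k$. If instead both factors have the same bounded domain, then every cluster with $k$ points has mean sign $t_k$.
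\end{lemma}
\begin{proof}
Splitting the union into two conflict-free configurations is the same as choosing a sign for each cluster. A point of type 1 has weight $\lambda\me^{h+\eps}$ if it is positive and $\lambda\me^{h-\eps}$ if it is negative. For type 2 the weights are $\beta\me^{-h+\eps}$ and $\beta\me^{-h-\eps}$. So a cluster with $k$ points has odds $\me^{2\eps k}$ of being positive, provided the domains allow both signs. The only further restriction from $D_\Lambda^\pm$ is that points in $\Lambda\setminus\Lambda^\circ$ belong to $X\cup Y'$.
\end{proof}

Let $\pp_{h,\eps}=\mu^+_{h+\eps}\otimes\mu^-_{h-\eps}$. For a cell $c$, define under this measure
\[
\Delta=\ee N(c),\qquad \pi_k=\ee\big[G^+_k(c)+G^-_k(c)\big],\qquad
w_\ell=\ee\sum_{x\in\Xi\cap c}\min(|\cC_x|,K)\,\mathbb I(|\cC_x|\ge\ell).
\]
We add the arguments $(c;h,\eps)$ when needed. Note that $w_1=\sum_{j\le K}\ee F^+_j(c)$. Apply Lemma~\ref{lem:sign} in a large box, conditioning also on the signs of all clusters except those of size $k$ that meet $c$. Letting the box grow, we get
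\begin{align}
\ee[G^+_k-G^-_k]&=t_k\pi_k,\label{eq:mean}\\
\Cov\big(G^+_k-G^-_k,N(\Lambda)\big)&=t_k\Cov\big(G^+_k+G^-_k,N(\Lambda)\big)+k(1-t_k^2)\pi_k\label{eq:cov}
\end{align}
for finite $\Lambda\supseteq\Lambda_k(c)$. For any other finite $\Lambda$, \eqref{eq:cov} holds with ``$\le$'', since each of those clusters has at most $k$ points in $\Lambda$. For $\eps>0$ and $\ell\ge1$ we also have
\begin{equation}\label{eq:delta}
\sum_{k<\ell}t_k\pi_k+\frac\eps2\,w_\ell\;\le\;\Delta\;\le\;2\eps\,w_1 .
\end{equation}
For the lower bound, note that in a finite box each point $x$ has conditional mean sign at least $\tanh(\eps|\cC_x|)\ge\frac\eps2\min(|\cC_x|,K)$. The resulting inequality involves only local functions, so it passes to the limit. For the upper bound, \eqref{eq:mean} gives $\Delta\le\sum_{k<K}t_k\pi_k+\ee F^+_K$, and we use $t_k\le\eps k$, $\pi_k\le2\ee G_k^+$ and $2\eps K\ge1$.

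\subsection{A decision tree inequality}
We use the following form of the inequality of \citet{OSSS05}. It is due to \citet{DRT19}, and is stated for two functions in \citet[Section~2]{H20}. Let $\xi\in\{0,1\}^E$, with $E$ finite, have a strictly positive law satisfying the FKG lattice condition. Let $f,g$ be $\{0,1\}$-valued functions, with $f$ increasing. If a decision tree determines $g$ and reads $\xi_e$ with probability $\delta_e$, then
\begin{equation}\label{eq:osss}
\Cov(f,g)\le2\sum_{e\in E}\delta_e\Cov(f,\xi_e).
\end{equation}
By summing over level sets, $f$ may be any increasing function with non-negative integer values. The decision tree in the next proof is that of \citet{H20}. Put $\gamma=3^{-d}/4$.

\begin{lemma}\label{lem:osss}
Under $\mu^+_{\Lambda,h+\eps}\otimes\mu^-_{\Lambda,h-\eps}$, and under $\pp_{h,\eps}$, every cell $c$ and every $k\ge1$ satisfy
\[
\Cov\big(F^+_k(c),N(\Lambda_k(c))\big)\ge\Big(\frac{\gamma k}{1+\chi}-1\Big)\ee F^+_k(c),
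\qquad\text{where }\ \chi=\max_{c'\in\Lambda_k(c)}\sum_{j=1}^k\ee F^+_j(c').
\]
\end{lemma}
\begin{proof}
All functions involved are local, so it suffices to treat finite $\Lambda$. By positive correlation, we may assume $k\ge2$ and replace $N(\Lambda_k(c))$ by $|\Xi\cap\Lambda_k(c)|$.

Divide each cell into cubes of side $1/n$. A \emph{site} is such a cube together with a type, and two sites conflict when their centres do. Consider the model with this conflict rule, recording only which sites are occupied. As $n\to\infty$, the Poisson points occupy distinct sites and keep their conflict graph with probability tending to one. Hence it suffices to prove the inequality for the discrete model.

In that model, summing out type 2 gives the set of occupied type-1 sites a product weight times $\exp(-V)$. Here $V$ is the total intensity of the type-2 sites in conflict with the set. Since $V$ is submodular, the FKG lattice condition holds for $X$. The same applies to $Y'$, and hence to $\Xi$. Now colour each site in $\Lambda_k(c)$ green, independently with probability $1/k$. The joint law still satisfies the lattice condition.

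The decision tree reads all colours and then the occupation of all green sites. Whenever it finds a site of $\Xi$, it reads all sites in $\Lambda_k(c)$ that conflict with it. Let $g$ be the indicator that it finds a site of $\Xi$ in $c$. The mean number of sites of $\Xi$ found in a cell $c'$ is at most
\[
\ee\sum_{x\in\Xi\cap c'}\min(1,|\cC_x|/k)\le\chi/k .
\]
So each occupation variable is read with probability at most $\delta=3^d(1+\chi)/k$, and $\ee g\le\delta$.

If $F^+_k(c)\ge1$, then $\Xi\cap\Lambda_k(c)$ contains a connected set of $k$ sites that meets $c$. One of them is green with probability at least $1/2$, and then $g=1$. Therefore $\Cov(F^+_k(c),g)\ge(\frac12-\delta)\ee F^+_k(c)$. The colours are independent of $F^+_k(c)$, so \eqref{eq:osss} bounds this covariance by $2\delta\,\Cov(F^+_k(c),|\Xi\cap\Lambda_k(c)|)$. The claim follows.
\end{proof}

\subsection{A finite-size criterion}
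For $k\ge1$, let $\varphi_k(c;h,\eps)$ be the mean of $F^+_k(c)$ under $\mu^+_{\Lambda_{4k}(c),h+\eps}\otimes\mu^-_{\Lambda_{4k}(c),h-\eps}$. Put
\[
\varphi_k(h,\eps)=\sup_c\varphi_k(c;h,\eps),\qquad \varphi_0=1+\me(\lambda\me^h+\beta\me^{-h}),\qquad
\Phi_k(h,\eps)=\frac1k\sum_{j=0}^{k-1}\varphi_j(h,\eps).
\]
By (P1) and (P2), these quantities decrease in $k$ and increase in $\eps$. By Lemma~\ref{lem:sign} with $\eps=0$, $\theta_n(c;h)$ is the mean number of points in $c$ whose cluster meets $\Lambda_n(c)\setminus\Lambda_n(c)^\circ$. Such a cluster is positive and has more than $n$ points. Hence
\begin{equation}\label{eq:theta}
\theta_n(c;h)\le\varphi_{\lfloor n/4\rfloor}(c;h,0),\qquad n\ge4 .
\end{equation}
We call $h$, or the pair $(\lambda\me^h,\beta\me^{-h})$, \emph{good for} $D$ if $\Phi_k(h,\eps)<\gamma\eps/32$ for some $k\ge1$ and $\eps\in(0,1]$. The next lemma is a finite-size version of \citet[Lemma~3.1]{DRT19}.

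\begin{lemma}\label{lem:crit}
If $\Phi_k(h,\eps)<\gamma\eps/32$, then $\varphi_n(h,\eps/4)\le C\me^{-an}$ for all $n$. The constants depend only on $d$, $k$ and $\eps$.
\end{lemma}
\begin{proof}
We omit $h$. The derivative of $\varphi_n(c;s)$ in $s$ is $\Cov(F^+_n(c),N(\Lambda_{4n}(c)))$, which is at least $\Cov(F^+_n(c),N(\Lambda_n(c)))$. For $c'\in\Lambda_n(c)$ and $j\le n$ we have $\Lambda_{4\lfloor j/2\rfloor}(c')\subseteq\Lambda_{4n}(c)$, so $\ee F_j^+(c')\le\varphi_{\lfloor j/2\rfloor}(s)$. Thus Lemma~\ref{lem:osss} applies with $1+\chi\le2n\Phi_n(s)$. Integrating, and then taking the supremum over $c$, gives
\begin{equation}\label{eq:int}
\varphi_n(s)\le\varphi_n(s')\exp\Big(1-\frac{\gamma(s'-s)}{2\Phi_n(s')}\Big),\qquad0\le s\le s'\le1 .
\end{equation}
Suppose $\Phi_n(s')\le\alpha$, and let $s=s'-8\alpha/\gamma$. Since $\varphi_n\le\Phi_n$, \eqref{eq:int} gives $\varphi_n(s)\le\alpha/4$, and so $\Phi_{4n}(s)\le\alpha/2$. Iterate this step, starting from $(n,s',\alpha)=(k,\eps,\gamma\eps/32)$. The total decrease in $s$ is at most $\eps/2$, so $\Phi_n(\eps/2)\le Cn^{-1/2}$ for all $n$.

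Now \eqref{eq:int} gives $\varphi_n(3\eps/8)\le C\me^{-a\sqrt n}$, and hence $\Phi_n(3\eps/8)\le C/n$. One more use of \eqref{eq:int} finishes the proof.
\end{proof}

\section{Spatial Mixing at Almost Every Intensity}\label{sec:mix}
Near any point, a large cube looks like one of the domains
\[
O_q^b=\big(\reals^q\times[0,\infty)^{d-q},\ \reals^q\times[-b,\infty)^{d-q}\big),\qquad0\le q\le d .
\]
Here $b=0$ for the PSM model and $b=1$ for the area-interaction process, and $q=d$ is the whole space. Let $\cG\subseteq(0,\infty)^2$ be the set of pairs of intensities that are good for all of these domains.

\begin{theorem}\label{thm:mix}
The set $\cG$ is open. For every $\lambda,\beta>0$ it contains $(\lambda\me^h,\beta\me^{-h})$ for almost every $h$, so its complement has Lebesgue measure zero. If $(\lambda,\beta)\in\cG$, then in each domain $O_q^b$,
\[
\sup_c\theta_n(c;0)\le C\me^{-an},\qquad n\ge0 .
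\]
\end{theorem}
By (P2) and (P3), it follows that any two boundary conditions outside $\Lambda$ give laws within total variation distance $C|\Lambda'|\me^{-an}$ on a set of cells $\Lambda'$ at distance $n$ from $\Lambda^c$. In particular, the Gibbs measure is unique.

For each $k$ and each domain $O^b_q$, only finitely many different functions $\varphi_k(c;\cdot)$ occur, and they are continuous in the intensities. So goodness for each domain is an open condition, and the constants in Lemma~\ref{lem:crit} are locally uniform. The bound on $\theta_n$ follows from that lemma and \eqref{eq:theta}. It remains to show that almost every $h$ is good.

We fix $\lambda,\beta,b$ and use downward induction on $q$. For the rest of this section, $D=O_q^b$. Let $U$ be the open set of $h$ that are good for $O^b_{q+1}$, with $U=\reals$ if $q=d$. Let $H$ be an arbitrary compact interval in $U$. We must show that almost every $h\in H$ is good for $D$.

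The \emph{depth} of a cell is $\rho(c)=\max_{i>q}|c_i|$, with $\rho=0$ if $q=d$. Every cell is a translate, under a symmetry of $D$, of a cell of the same depth in $\mathcal F=\{c:c_1=\dots=c_q=0\}$. If $\rho(c)\ge2$ and $c$ can contain points, then inside $\Lambda_{\rho(c)}(c)$ the domain agrees with $O^b_{q+1}$, up to a permutation of coordinates. Hence, uniformly for $h$ near $H$ and for small $\eps$,
\begin{equation}\label{eq:deep}
\varphi_k(c;h,\eps)\le C\me^{-ak}\quad\text{if }4k\le\rho(c),\qquad\quad\theta_n(c;h)\le C\me^{-an}\quad\text{if }n\le\rho(c).
\end{equation}
When $q=d$, the set $\mathcal F$ is a single cell and every step below that involves \eqref{eq:deep} can be skipped.

\begin{lemma}\label{lem:uniq}
For almost every $h\in H$, we have $\mu^+_h=\mu^-_h$ and $\sup_c\theta_n(c;h)\to0$ as $n\to\infty$.
\end{lemma}
\begin{proof}
Let $n$ be large and $\ell=\lceil\log^2n\rceil$. Write $|c|_q=\max_{i\le q}|c_i|$, with $|c|_0=0$. Define a tube, its ends and its side by
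\[
\Lambda=\{|c|_q\le n,\ \rho\le\ell\},\quad W=\{|c|_q\in\{n,n+1\},\ \rho\le\ell+1\},\quad V=\{|c|_q\le n+1,\ \rho=\ell+1\}.
\]
Let $\nu_h=\mu^+_{\Lambda_{2n}(0),h}$, and let $\nu'_h$ be $\nu_h$ conditioned on $X\cap W=\varnothing$. This event is decreasing and has probability at least $\me^{-C|W|}$. The derivative in $h$ of the logarithm of its probability is $\sum_c[\nu_h'(M(c))-\nu_h(M(c))]$. Therefore
\begin{equation}\label{eq:wall}
\int_H\sum_c\big[\nu_h(M(c))-\nu'_h(M(c))\big]\,\mathrm dh\le C|W|=o(n^q),
\end{equation}
and every term of the sum is non-negative.

Couple $\omega\sim\nu_h$, $\omega'\sim\nu'_h$ and $\omega^-\sim\mu^-_h$ so that $\omega'\preceq\omega$ and $\omega^-\preceq\omega$ on $\Lambda_{2n}(0)$. By \eqref{eq:deep}, $\omega=\omega^-$ on $V$ except with probability $O(n^d\me^{-a\ell})=o(1)$. On this event $\omega'\preceq\omega^-$ on $V$.

Every cell outside $\Lambda$ and adjacent to it lies in $V\cup W$, and those adjacent to $\Lambda\setminus W$ lie in $V$. Moreover, $\nu'_h$ forbids type 1 in $W$. So, on the same event, the conditional domain of $\omega'$ in $\Lambda$ lies below that of $\omega^-$. It follows that $\nu'_h(M(c))\le\mu^-_h(M(c))+o(1)$, uniformly in $c\in\Lambda$ and $h\in H$. Also $\nu_h(M(c))\ge\mu^+_h(M(c))$.

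A fixed cell $c$ has at least $n^q$ translates in $\Lambda$ under the symmetries of $D$. Dividing \eqref{eq:wall} by $n^q$ and letting $n\to\infty$ gives $\int_H[\mu^+_h(M(c))-\mu^-_h(M(c))]\,\mathrm dh=0$. By (P3), this proves the first claim, and it shows that $\theta_n(c;h)\to0$ for each $c$. The convergence is uniform because $\theta_n(c;h)\le C\me^{-a\min(n,\rho(c))}$ and $\mathcal F$ has finitely many cells of each depth.
\end{proof}

Write $m_c(h)=\mu_h^+(M(c))$. For each $\eps$, we now have $\Delta(c;h,\eps)=m_c(h+\eps)-m_c(h-\eps)$ for almost every $h$. Define
\[
\bar w(h,\eps)=\sup_cw_1(c;h,\eps),\qquad R_j(h)=\sup_cw_j(c;h,0).
\]

\begin{lemma}\label{lem:L1}
For small $\eps\ge0$ we have $\int_H\bar w(h,\eps)\,\mathrm dh\le C$. Moreover, $\int_HR_j(h)\,\mathrm dh\to0$ as $j\to\infty$.
\end{lemma}
\begin{proof}
For a cell $c$, write $\rho=\rho(c)$ and $\ell=\ell(c)=\max(1,\lfloor\rho/4\rfloor)$. We claim that
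\begin{equation}\label{eq:wl}
\int_Hw_{\ell}(c;h,\eps)\,\mathrm dh\le C\me^{-a\rho}.
\end{equation}
First let $\eps>0$. Every bounded measurable function $f$ on a neighbourhood of $H$ satisfies
\begin{equation}\label{eq:tel}
\Big|\int_H[f(h+\eps)-f(h-\eps)]\,\mathrm dh\Big|\le4\eps\sup|f| .
\end{equation}
If $\rho<4$, the claim follows from \eqref{eq:delta} and \eqref{eq:tel} with $f=m_c$.

If $\rho\ge4$, let tildes refer to the bounded domain obtained by intersecting both sets of $D$ with $\Lambda_\rho(c)$. Lemma~\ref{lem:sign} gives the exact identity
\[
\tilde m_c(h+\eps)-\tilde m_c(h-\eps)=\sum_{k\ge1}t_k\tilde\pi_k .
\]
On $\Lambda_\rho(c)$, the original measures and those with a tilde lie between $\mu^-_{\Lambda_\rho(c),h\pm\eps}$ and $\mu^+_{\Lambda_\rho(c),h\pm\eps}$. By \eqref{eq:deep} and (P3), we have $|m_c-\tilde m_c|\le C\me^{-a\rho}$, and the two product measures are within $C\me^{-a\rho}$ in total variation on $\Lambda_\ell(c)$. Using $t_k\le\eps k$, the Cauchy--Schwarz inequality and Poisson domination, we get
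\[
\sum_{k<\ell}t_k|\pi_k-\tilde\pi_k|\le C\eps\me^{-a\rho},\qquad
\sum_{k\ge\ell}t_k\tilde\pi_k\le2\eps\,\tilde\ee\big[F^+_\ell(c)\,|\Xi|\big]\le C\eps\rho^d\varphi_\ell(c;h,\eps)^{1/2}\le C\eps\me^{-a\rho}.
\]
With $f=m_c-\tilde m_c$, the lower bound in \eqref{eq:delta} now gives $\frac\eps2w_\ell\le f(h+\eps)-f(h-\eps)+C\eps\me^{-a\rho}$. So \eqref{eq:tel} proves \eqref{eq:wl}. The case $\eps=0$ follows from Fatou's lemma, because monotonicity gives $w_\ell(c;h,0)\le\liminf_{\eps\downarrow0}w_\ell(c;h,\eps)$.

By \eqref{eq:deep}, clusters whose size lies in $[j,\ell)$ contribute at most $\sum_{j\le k<\ell}k\varphi_k(c;h,\eps)\le C\me^{-aj}$ to $w_j$. Hence
\[
\sup_cw_j(c;h,\eps)\le C\me^{-aj}+\sum_{c\in\mathcal F}w_{\max(j,\ell(c))}(c;h,\eps).
\]
The bounds \eqref{eq:wl} are summable over $\mathcal F$, which proves the first assertion. In particular, $\bar w(h,0)<\infty$ for almost every $h$, so all positive clusters are finite under $\pp_{h,0}$. The second assertion follows by dominated convergence.
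\end{proof}

So far we know that $K\,\ee F^+_K(c)\le\bar w$ is bounded on average. The next lemma shows that it tends to zero.

\begin{lemma}\label{lem:key}
As $\eps\downarrow0$, the function $h\mapsto\eps^{-1}\sup_c\ee_{h,\eps}F^+_K(c)$ tends to zero in Lebesgue measure on $H$.
\end{lemma}
\begin{proof}
For almost every $h\in U$, the two factors of $\pp_{h,0}$ are equal and all clusters are finite. Then $N(c)=\sum_k(G^+_k-G^-_k)$, and summing \eqref{eq:cov} over $k$ gives, for every finite $\Lambda$ and every $J\ge1$,
\begin{equation}\label{eq:sus}
\Cov_{\mu^+_h}\big(M(c),M(\Lambda)\big)\le\frac12\sum_{k\ge1}k\pi_k(c;h,0)\le\frac12\sum_{k<J}k\pi_k(c;h,0)+R_J(h).
\end{equation}
Now work under $\pp_{h,\eps}$, fix $c$, and write $N=N(\Lambda_K(c))$. For $1\le k\le K$, let
\[
I_k=\Cov(F^+_k-F^-_k,N),\qquad I'_k=\Cov(F^+_k+F^-_k,N).
\]
Since $\Cov(F_k^+,N)\ge0\ge\Cov(F_k^-,N)$, we have $|I'_k|\le I_k$ and $\Cov(F_k^+,N)\le I_k$. Identity \eqref{eq:cov} reads
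\[
I_k-I_{k+1}=t_k(I'_k-I'_{k+1})+k(1-t_k^2)\pi_k .
\]
Summing by parts, we obtain for $j\le K$
\[
I_j-t_{j-1}I'_j=I_1-\sum_{k<j}k(1-t_k^2)\pi_k-\sum_{k<j}(t_k-t_{k-1})I'_k .
\]
Let $y_j$ be the positive part of $I_1-\sum_{k<j}k(1-t_k^2)\pi_k$, which decreases in $j$. We have $t_{j-1}\le\tanh1<4/5$ and $0\le t_k-t_{k-1}\le\eps$. Therefore
\[
I_j\le5y_j+5\eps\sum_{k<j}I_k,\qquad j\le K .
\]
Since $\eps K\le1$, the discrete Gronwall inequality gives, for every $J\le K$,
\begin{equation}\label{eq:gron}
I_K\le5y_K+25\me^5\eps\sum_{k<K}y_k\le C(y_J+\eps Jy_1).
\end{equation}

The number $y_1=I_1=\Cov(N(c),N)$ is the sum of the covariances in \eqref{eq:sus} at $h+\eps$ and at $h-\eps$. So $y_1\le R_1(h+\eps)+R_1(h-\eps)$. By (P3) and \eqref{eq:delta}, the measure $\pp_{h,\eps}$ is within $2\eps\bar w|\Lambda_J(c)|$ of each of $\pp_{h\pm\eps,0}$ in total variation on $\Lambda_J(c)$. Comparing the terms with $k<J$ by the Cauchy--Schwarz inequality, we find
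\[
y_J\le R_J(h+\eps)+R_J(h-\eps)+C_J\Big(\eps+\sqrt{\eps\,\bar w(h,\eps)}\Big),
\]
where $C_J$ may depend on $J$. Neither bound depends on $c$. Insert them in \eqref{eq:gron} and apply Lemma~\ref{lem:L1} on an interval slightly larger than $H$. Letting $\eps\downarrow0$ and then $J\to\infty$ gives
\[
\lim_{\eps\downarrow0}\int_H\sup_cI_K\,\mathrm dh=0 .
\]
On the other hand, Lemma~\ref{lem:osss} gives
\[
I_K\ge\Big(\frac{\gamma K}{1+\bar w(h,\eps)}-1\Big)\ee F^+_K(c).
\]
By Lemma~\ref{lem:L1} and Markov's inequality, $\bar w\le s$ outside a set of measure $C/s$, for every $s>0$. Hence $K\sup_c\ee F^+_K(c)\to0$ in measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
By Lemma~\ref{lem:key}, there is a sequence $\eps_i\downarrow0$ along which the convergence holds for almost every $h\in H$. Discarding a null set, we may also assume that the conclusion of Lemma~\ref{lem:uniq} holds at all the points $h\pm\eps_i$. For such an $h$, choose $\eps=\eps_i$ with
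\[
\sup_c\ee_{h,\eps}F^+_K(c)<\gamma\eps/32 .
\]
For $k\ge K$ we have $F^+_k\le F^+_K$. By Lemma~\ref{lem:uniq} and (P3), the measure defining $\varphi_k(c;h,\eps)$ converges to $\pp_{h,\eps}$ on $\Lambda_K(c)$ as $k\to\infty$, uniformly in $c$. Therefore
\[
\lim_{k\to\infty}\Phi_k(h,\eps)=\lim_{k\to\infty}\varphi_k(h,\eps)<\gamma\eps/32,
\]
and $h$ is good for $D$. This completes the induction. Fubini's theorem shows that the complement of $\cG$ is a null set.
\end{proof}

\section{Running Time Analysis}\label{sec:time}
With one processor per cell, a sweep takes two rounds of communication between adjacent cells, and each processor does $O(1)$ expected work. Let $\tau$ be the number of sweeps until the upper and lower chains agree.

\begin{theorem}\label{thm:time}
Let $(\lambda,\beta)\in\cG$. Consider the PSM model or the area-interaction process, on the cube or the torus, with interaction range $2r$. As $r\to0$,
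\begin{itemize}
\item[(i)] Algorithm~\ref{alg} performs $O(\log(1/r))$ sweeps on average;
\item[(ii)] its expected number of operations is $O(r^{-d}\log(1/r))$;
\item[(iii)] its distributed implementation takes $O(\log(1/r))$ rounds on average.
\end{itemize}
\end{theorem}
\begin{proof}
We adapt the argument of \citet{MO94}. Let $D$ be one of the domains $O_q^b$, and run the upper and lower chains $X^\pm_t$ from time $0$. Put
\[
u(t)=\sup_c\ee|(X^+_t\setminus X^-_t)\cap c|,\qquad\theta_n=\sup_c\theta_n(c;0).
\]
The function $u$ is non-increasing. Let $\Lambda=\Lambda_n(c)$. By \eqref{eq:sweep}, a chain in $D$ stays, inside $\Lambda$, between the chains in $D^-_\Lambda$ and $D^+_\Lambda$ started from its restriction to $\Lambda$. The latter two forget their initial states as soon as some $P_s$ has no point in $\Lambda$. Thus $\lim_tu(t)\le\theta_n$ for every $n$, and so $u(t)\to0$.

Next we show that
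\begin{equation}\label{eq:MO}
u(2t)\le(2n+1)^du(t)^2+\theta_n .
\end{equation}
The event that $X^+_t\ne X^-_t$ in $\Lambda$ has probability at most $(2n+1)^du(t)$. On it, we bound the disagreement at time $2t$ by that of new upper and lower chains started at time $t$. These are independent of the event, which gives the first term.

For the complementary event, let $\tilde X_s$ be the chain started from $\mu^+_0$. It is stationary, because sweeps are local and $\mu_0^+$ is a local limit of the invariant laws of finite boxes. Start chains in $D^\pm_\Lambda$ at time $t$ from $\tilde X_t\cap\Lambda$, and let $V^-\subseteq V^+$ be their type-1 points at time $2t$. If $X^+_t=X^-_t$ in $\Lambda$, then both equal $\tilde X_t$ there, and so $(X^+_{2t}\setminus X^-_{2t})\cap c\subseteq V^+\setminus V^-$. By (P2) and monotonicity, $V^+$ is stochastically below its invariant law and $V^-$ is above its own. Hence $\ee|(V^+\setminus V^-)\cap c|\le\theta_n$, which proves \eqref{eq:MO}.

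By Theorem~\ref{thm:mix}, $\theta_n\le C\me^{-an}$. If $u(t)\le\me^{-x}$ with $x$ large, then \eqref{eq:MO} with $n$ proportional to $x$ gives $u(2t)\le\exp(-2x+C_1\log x)$ for a constant $C_1$. Choose a large $x_0$, and $t_0$ with $u(t_0)\le\me^{-x_0}$. Set $x_{i+1}=2x_i-C_1\log x_i$. Then $u(2^it_0)\le\me^{-x_i}$. Since $x_0\le x_i\le2^ix_0$, we have $2^{-i}x_i\ge x_0-C_1(1+\log x_0)\ge1$. Therefore
\begin{equation}\label{eq:exp}
u(t)\le C\me^{-at}.
\end{equation}

The state of a cell $c$ after $t$ sweeps depends only on the domain and the Poisson points in $\Lambda_{2t}(c)$. For $t\le L/8$, the chains in each of the $2^d$ corner subcubes of side $L/2$ thus behave as in a reflected copy of $O_0^b$. On the torus they behave locally as in $O_d^b$. Hence $\pp(\tau>t+1)\le CL^d\me^{-at}$ for such $t$, and $\pp(\tau>t_1)\le1/2$ for some $t_1=O(\log L)$. Restarting the chains gives $\pp(\tau>jt_1)\le2^{-j}$.

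For $T\ge2$, the algorithm runs the trial of length $T$ with probability $\pp(\tau>T/2)$. This proves (i) and (iii). The cost of that trial has second moment $O(T^2L^{2d})$, so (ii) follows from the Cauchy--Schwarz inequality.
\end{proof}

Fast coalescence also gives analyticity, by the method that \citet{O20} used for the Ising model.

\begin{corollary}\label{cor:an}
The pressure $p$ is real analytic on $\cG$.
\end{corollary}
\begin{proof}
Fix a large integer $\ell$, and run the stationary chain up to time $0$ on a torus whose side $L$ is a large multiple of $2\ell$. Divide space-time into boxes of side $2\ell$ and duration $\ell$. The \emph{parents} of a box are the $3^d$ adjacent boxes in the preceding time slab. Call a box \emph{open} if the upper and lower chains started at the beginning of its slab differ in it at the end of the slab. This event depends only on the Poisson points in the adjacent boxes of the same slab. By \eqref{eq:exp}, its probability $\alpha$ tends to $0$ as $\ell\to\infty$.

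For a set $J$ of boxes in the last slab, let $\mathcal K(J)$ be the smallest set that contains $J$ and the parents of all its open boxes. It is almost surely finite. The event $\mathcal K(J)=\Gamma$, and on this event the final state in $J$, are determined by the Poisson points in boxes adjacent to $\Gamma$.

For a box $v$ of the last slab and complex $z,z'$, put $g_v=\exp(z|X_0\cap v|+z'|Y_0\cap v|)-1$. Call a finite set of boxes a \emph{polymer} if it meets the last slab and is connected when boxes at $\ell^\infty$-distance at most $2$ are joined. Expanding the product and splitting $\mathcal K(J)$ into polymers, we get by independence
\[
\ee\prod_v(1+g_v)=\sum_{\{\Gamma_i\}}\prod_i\zeta(\Gamma_i),\qquad
\zeta(\Gamma)=\sum_J\ee\Big[\mathbb I(\mathcal K(J)=\Gamma)\prod_{v\in J}g_v\Big],
\]
where the first sum is over families of polymers at mutual distance at least $3$.

If $\mathcal K(J)=\Gamma$, then $\Gamma$ has at least $3^{-d}(|\Gamma|-|J|)$ open boxes. Any set of boxes has a subset of relative size at least $5^{-d}$ whose members are open independently. So this event has probability at most $2^{|\Gamma|}\alpha^{(|\Gamma|-|J|)/15^d}$. By Poisson domination, $\ee\prod_{v\in J}|g_v|^2\le\alpha_1^{|J|}$, where $\alpha_1\to0$ as $z,z'\to0$. By the Cauchy--Schwarz inequality, $|\zeta(\Gamma)|\le\eta^{|\Gamma|}$, where $\eta$ is as small as we wish once $\ell$ is large and $z,z'$ are small, uniformly in $L$.

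For $\eta$ below a constant depending only on $d$, the theorem of \citet{KP86} shows that the polymer sum is non-zero and has an analytic logarithm of size $O(L^d)$. For real $z,z'$, this logarithm divided by $L^d$ converges to $p(\lambda\me^z,\beta\me^{z'})-p(\lambda,\beta)$. Vitali's theorem completes the proof.
\end{proof}

\subsection{Comparison with existing methods}
The bounds in Theorem~\ref{thm:time} have the same orders as those that \citet{MK19} prove for small intensities. Their method also covers hard-core and Strauss processes, which are not monotone and are not treated here. For the two monotone models, the set of admissible intensities grows from a neighbourhood of the origin to an open dense set of full measure.

Theorem~\ref{thm:time} cannot hold at all intensities. If $\lambda=\beta$ is large, then $\mu^+_0\ne\mu^-_0$ in $\reals^d$ \citep{R71}. The upper and lower chains in $\reals^d$ enclose the two stationary chains, so they differ in a given cell with probability bounded away from zero at all times. The chains at the centre of the cube agree with them up to a time of order $L$. Hence $\ee\tau$ is at least of order $1/r$.

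\section{Conclusion}\label{sec:con}
In every dimension, the PSM model and the area-interaction process mix exponentially fast, have an analytic pressure, and can be sampled exactly in logarithmic parallel time, at all intensities outside a closed null set. Membership of $\cG$ is certified by finitely many finite-volume inequalities, but the proof gives no explicit constants and does not locate the exceptional set. In view of the conjecture stated by \citet{DH21}, one expects the bulk exceptional set to be a half-line in the diagonal $\lambda=\beta$. This remains open, as does the running time at the critical point.

\begin{thebibliography}{99}\small
\bibitem[Aizenman et~al.(2020)]{AHP20} Aizenman, M., Harel, M., and Peled, R. (2020). Exponential decay of correlations in the 2D random field Ising model. \emph{J. Stat. Phys.}, 180:304--331.
\bibitem[Anand et~al.(2023)]{AGPP23} Anand, K., G\"obel, A., Pappik, M., and Perkins, W. (2023). Perfect sampling for hard spheres from strong spatial mixing. arXiv:2305.02450.
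\bibitem[Baddeley and van Lieshout(1995)]{BV95} Baddeley, A.~J. and van Lieshout, M.~N.~M. (1995). Area-interaction point processes. \emph{Ann. Inst. Statist. Math.}, 47:601--619.
\bibitem[Dereudre and Houdebert(2021)]{DH21} Dereudre, D. and Houdebert, P. (2021). Sharp phase transition for the continuum Widom--Rowlinson model. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 57:387--407.
\bibitem[Duminil-Copin et~al.(2019)]{DRT19} Duminil-Copin, H., Raoufi, A., and Tassion, V. (2019). Sharp phase transition for the random-cluster and Potts models via decision trees. \emph{Ann. of Math.}, 189:75--99.
\bibitem[Ferrari et~al.(2002)]{FFG02} Ferrari, P.~A., Fern\'andez, R., and Garcia, N.~L. (2002). Perfect simulation for interacting point processes, loss networks and Ising models. \emph{Stochastic Process. Appl.}, 102:63--88.
\bibitem[G\"obel et~al.(2026)]{GJMPPS26} G\"obel, A., Jenssen, M., Michelen, M., Pappik, M., Perkins, W., and Schiller, L. (2026). Uniqueness, analyticity and mixing for Gibbs point processes via spectral gaps. arXiv:2606.28009.
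\bibitem[H\"aggstr\"om et~al.(1999)]{HLM99} H\"aggstr\"om, O., van Lieshout, M.~N.~M., and M{\o}ller, J. (1999). Characterization results and Markov chain Monte Carlo algorithms including exact simulation for some spatial point processes. \emph{Bernoulli}, 5:641--658.
\bibitem[Helmuth et~al.(2020)]{HPR20} Helmuth, T., Perkins, W., and Regts, G. (2020). Algorithmic Pirogov--Sinai theory. \emph{Probab. Theory Related Fields}, 176:851--895.
\bibitem[Hutchcroft(2020)]{H20} Hutchcroft, T. (2020). New critical exponent inequalities for percolation and the random cluster model. \emph{Probab. Math. Phys.}, 1:147--165.
\bibitem[Kendall(1998)]{K98} Kendall, W.~S. (1998). Perfect simulation for the area-interaction point process. In \emph{Probability Towards 2000}, pages 218--234. Springer.
\bibitem[Kendall and M{\o}ller(2000)]{KM00} Kendall, W.~S. and M{\o}ller, J. (2000). Perfect simulation using dominating processes on ordered spaces, with application to locally stable point processes. \emph{Adv. Appl. Probab.}, 32:844--865.
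\bibitem[Koteck\'y and Preiss(1986)]{KP86} Koteck\'y, R. and Preiss, D. (1986). Cluster expansion for abstract polymer models. \emph{Comm. Math. Phys.}, 103:491--498.
\bibitem[Lebowitz and Martin-L\"of(1972)]{LML72} Lebowitz, J.~L. and Martin-L\"of, A. (1972). On the uniqueness of the equilibrium state for Ising spin systems. \emph{Comm. Math. Phys.}, 25:276--282.
\bibitem[Lebowitz and Monroe(1972)]{LM72} Lebowitz, J.~L. and Monroe, J.~L. (1972). Inequalities for higher order Ising spins and for continuum fluids. \emph{Comm. Math. Phys.}, 28:301--311.
\bibitem[Lee and Yang(1952)]{LY52} Lee, T.~D. and Yang, C.~N. (1952). Statistical theory of equations of state and phase transitions. II. \emph{Phys. Rev.}, 87:410--419.
\bibitem[Martinelli and Olivieri(1994)]{MO94} Martinelli, F. and Olivieri, E. (1994). Approach to equilibrium of Glauber dynamics in the one phase region. I. The attractive case. \emph{Comm. Math. Phys.}, 161:447--486.
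\bibitem[Michelen and Perkins(2022)]{MP22} Michelen, M. and Perkins, W. (2022). Strong spatial mixing for repulsive point processes. arXiv:2202.08753.
\bibitem[Moka and Kroese(2019)]{MK19} Moka, S.~B. and Kroese, D.~P. (2019). Perfect sampling for Gibbs point processes using partial rejection sampling. arXiv:1901.05624.
\bibitem[O'Donnell et~al.(2005)]{OSSS05} O'Donnell, R., Saks, M., Schramm, O., and Servedio, R.~A. (2005). Every decision tree has an influential variable. In \emph{Proc. 46th FOCS}, pages 31--39.
\bibitem[Ott(2020)]{O20} Ott, S. (2020). Weak mixing and analyticity of the pressure in the Ising model. \emph{Comm. Math. Phys.}, 377:675--696.
\bibitem[Propp and Wilson(1996)]{PW96} Propp, J.~G. and Wilson, D.~B. (1996). Exact sampling with coupled Markov chains and applications to statistical mechanics. \emph{Random Structures Algorithms}, 9:223--252.
\bibitem[Ruelle(1971)]{R71} Ruelle, D. (1971). Existence of a phase transition in a continuous classical system. \emph{Phys. Rev. Lett.}, 27:1040--1041.
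\bibitem[van den Berg(1993)]{vdB93} van den Berg, J. (1993). A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet. \emph{Comm. Math. Phys.}, 152:161--166.
\bibitem[van den Berg and Steif(1994)]{vdBS94} van den Berg, J. and Steif, J.~E. (1994). Percolation and the hard-core lattice gas model. \emph{Stochastic Process. Appl.}, 49:179--197.
\bibitem[Widom and Rowlinson(1970)]{WR70} Widom, B. and Rowlinson, J.~S. (1970). New model for the study of liquid--vapor phase transitions. \emph{J. Chem. Phys.}, 52:1670--1684.
\end{thebibliography}

\end{document}
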